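\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\,|\,}

\title{\sc Running Restricted Containers Backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Albert, Homberger, Pantone, Shar, and Vatter that the $\Av(B)$-machine generates the class $\Av(1\ominus B)$. The output and the container are written as one word, separated by a bar that counts as the largest entry. Avoidance of $1\ominus B$ is then an invariant of the machine, both forwards and backwards. The backward run also yields a single recurrence, from which we recover the rationality, polynomial-time enumeration, and algebraicity theorems for these machines.
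\end{abstract}

\section{Introduction}

\subsection{Background and context}

Knuth~\cite[Section 2.2.1]{knuth} showed that the permutations a stack can produce are those avoiding $312$. Albert, Homberger, Pantone, Shar, and Vatter~\cite{ahpsv} replaced the stack by a container whose contents must lie in a prescribed class $\C$, and called the result a $\C$-machine. Their main theorem~\cite[Theorem 1.1]{ahpsv} finds the basis of the class that such a machine generates, and their enumerations of specific classes rest on it.

We know of two proofs, the original and its recent presentation by Vatter~\cite{vatter}. Both are short, and they share a plan. One direction shows that the forbidden patterns themselves cannot be generated, and then relies on a separate fact: the generated permutations are closed under containment. The other cuts the target permutation at its left-to-right maxima and schedules a round of pushes, a bypass, and a round of pops for each piece, keeping track of what the output and container must hold at every stage.

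The proof below needs neither the closure fact nor the decomposition and its schedule. Each direction is a check on a single operation. It also proves more, since it identifies every state that the machine can reach.

\subsection{Definitions and notation}

A \emph{copy} of a permutation $\beta$ in a word with distinct entries is a subsequence whose entries are in the same relative order as those of $\beta$. A word with no such copy \emph{avoids} $\beta$. We write $\Av(B)$ for the \emph{class} of permutations avoiding all members of a set $B$, and $\C_k$ for the set of permutations of length $k$ in a class $\C$. The set $B$ may be infinite. Its members are taken to be nonempty, so that an empty container is allowed.\footnote{If $B$ contains the empty permutation then no container is allowed and nothing can be output. Correspondingly, $\Av(1\ominus B)=\Av(1)$ has no nonempty members.}

The permutation $1\ominus\beta$ is $\beta$ preceded by a new maximum, and $1\ominus B=\{1\ominus\beta:\beta\in B\}$. Call a copy of a member of $1\ominus B$ a \emph{forbidden copy}. Thus a forbidden copy consists of an entry followed by smaller entries forming a copy of a member of $B$.

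The \emph{$\Av(B)$-machine} reads $1,2,3,\dots$ in order. It may \emph{push} the next input to any position of its container, \emph{bypass} the container by appending the next input to the output, or \emph{pop} the leftmost entry of the container and append it to the output. The container must avoid $B$ at all times.

We write a \emph{state} as a word $u\bb v$, where $u$ is the output so far, $v$ is the container, and $uv$ is a permutation. In this notation,
\begin{itemize}
\item a push inserts a new largest number anywhere after the bar,
\item a bypass inserts a new largest number immediately before the bar, and
\item a pop moves the bar one place to the right.
\end{itemize}
The initial state is the bar alone, and $\pi$ is \emph{generated} if the state $\pi\bb$ can be reached.

\subsection{The main property}

\emph{Regard the bar as an entry of the state, larger than every number.} A bar at the far right lies in no forbidden copy, so the theorem of~\cite{ahpsv} is the case of an empty container in the following statement.

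\begin{theorem}\label{thm-main}
The $\Av(B)$-machine can reach a state if and only if that state avoids $1\ominus B$. In particular, it generates the class $\Av(1\ominus B)$.
\end{theorem}

\begin{proof}
No operation creates a forbidden copy. A new one would begin with the bar or with the number just inserted, so the rest of it would lie in the container, which avoids $B$.

Conversely, take a state with no forbidden copy, and let $m$ be its largest number. If $m$ is after the bar or immediately before it, erase $m$, undoing a push or a bypass. Otherwise move the bar one place left, undoing a pop. Erasing creates no forbidden copy. Nor does moving the bar, since $m$ still precedes the bar and could replace it in any copy. Repeating this leads back to the initial state. Every container on the way avoids $B$, as otherwise it would form a forbidden copy with the bar.
\end{proof}

For example, the backward run of $3142$ in the $\Av(21)$-machine is
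\[
3142\bb,\qquad 314\bb 2,\qquad 31\bb 2,\qquad 3\bb 12,\qquad \bb 12,\qquad \bb 1,\qquad \bb .
\]
Read from right to left, this is push, push, bypass, pop, bypass, pop.

The ingredients have precedents. Erasing the maximum is the parent rule in the generating trees of West~\cite{west}, and a symbol standing for larger entries yet to come resembles a slot in the insertion encoding of Albert, Linton, and Ru\v{s}kuc~\cite{alr}. Zinn-Justin~\cite{zj}, studying two classes generated by $\C$-machines, uses the fact that a new maximum may be inserted exactly where the entries to its right form a pattern in $\C$. We have not seen the description of the reachable states elsewhere.

\subsection{Counting sequences of operations}

The proof of the main theorem is complete, and we turn to its enumerative consequences. Call a sequence of operations \emph{reduced} if no push is immediately followed by a pop. This restriction comes from~\cite[Section 1.4]{ahpsv}, where uniqueness is proved for final states using greedy rules.

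\begin{proposition}\label{prop-unique}
Every reachable state is reached by exactly one reduced sequence.
\end{proposition}

\begin{proof}
After the backward run undoes a pop, $m$ is before the bar, so its next step does not undo a push. Hence it gives a reduced sequence.

Now take any nonempty reduced sequence, and let $m$ be the last number inserted. If $m$ was pushed, then that push is the last operation and $m$ is after the bar. If $m$ was bypassed, then it is before the bar, and immediately before it exactly when no pop followed. In every case the last operation is the one that the backward run undoes. Uniqueness follows by induction.
\end{proof}

Fix $\C=\Av(B)$. The operations available in a state depend only on the pattern of the container. Let $t(\tau)$ and $\ell(\tau)$ be the patterns obtained from $\tau$ by deleting its largest and its leftmost entry, respectively. Pushes and pops are recorded by the $0/1$ matrices $U_k$ and $D_k$, where for $\sigma\in\C_k$ and $\tau\in\C_{k+1}$,
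\[
U_k(\sigma,\tau)=1\iff t(\tau)=\sigma,
\qquad
D_k(\tau,\sigma)=1\iff \ell(\tau)=\sigma.
\]

A \emph{$k$-excursion} is a reduced sequence that starts and ends with $k$ entries in the container and never leaves fewer. Give it weight $x^j$ if it outputs $j$ entries. Let $G_k$ be the matrix indexed by $\C_k$ whose $(\sigma,\sigma')$ entry is the total weight of the $k$-excursions from $\sigma$ to $\sigma'$. An excursion with $j$ outputs has at most $j$ pushes, so these entries are formal power series. By Theorem~\ref{thm-main} and Proposition~\ref{prop-unique}, the single entry of $G_0$ is the generating function of $\Av(1\ominus B)$, counting the empty permutation.

The usual first-return decomposition of lattice paths gives a matrix version of Flajolet's continued fraction~\cite{flajolet}.

\begin{proposition}\label{prop-rec}
For every $k\ge0$,
\begin{equation}\label{eq-rec}
G_k=I+x\bigl(I+U_k(G_{k+1}-I)D_k\bigr)G_k,
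\end{equation}
where the term containing $U_k$ is zero if $\C_{k+1}$ is empty. Consequently, the entries of $G_k$ are rational functions of $x$ and the entries of $G_{k+1}$.
\end{proposition}

\begin{proof}
A nonempty $k$-excursion splits uniquely at the first moment after its start when the container has $k$ entries. The second part is a $k$-excursion. The first is either a bypass, or else a push, a nonempty $(k+1)$-excursion, and a pop. Every such concatenation is reduced, because an excursion cannot begin with a pop or end with a push. This proves~\eqref{eq-rec}. It exhibits $G_k$ as the inverse of $I-x(I+U_k(G_{k+1}-I)D_k)$, whose determinant has constant term $1$.
\end{proof}

\subsection{Outline of the paper}

Section~\ref{sec-catalan} illustrates~\eqref{eq-rec} on the classical examples. Section~\ref{sec-restricted} derives from it the three general enumerative theorems of~\cite[Section 4]{ahpsv}. The statements in both sections are due to~\cite{ahpsv}.

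\section{The Catalan and Schr\"oder classes}\label{sec-catalan}

Suppose that every nonempty member of $\C$ admits exactly $r\ge1$ pushes. The number of $k$-excursions from $\sigma$ with a given number of outputs is then the same for all $k\ge1$ and all $\sigma\in\C_k$. So the rows of $G_1,G_2,\dots$ have a common sum $g$, and~\eqref{eq-rec} becomes
\[
g=1+x\bigl(1+r(g-1)\bigr)g,\qquad G_0=\frac{1}{1-xg}.
\]
The containers $\Av(12)$ and $\Av(21)$ have $r=1$. Then $G_0=g=1+xg^2$, which gives the Catalan enumeration of $\Av(312)$ and $\Av(321)$.

In the container $\Av(213,312)$ a new maximum must be placed beside the old one, on either side, so $r=2$. Solving the quadratic shows that $\Av(4213,4312)$ has the Schr\"oder generating function
\[
G_0=\frac{3-x-\sqrt{1-6x+x^2}}{2}.
\]
The five other Schr\"oder machines of~\cite{ahpsv} also have $r=2$.

\section{Small containers}\label{sec-restricted}

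\subsection{Finite classes}

\begin{theorem}
The class generated by the $\C$-machine has a rational generating function whenever $\C$ is finite.
\end{theorem}

\begin{proof}
If $K$ is the greatest length in $\C$, then $G_K=I/(1-x)$. Apply Proposition~\ref{prop-rec} $K$ times.
\end{proof}

\subsection{Polynomial classes}

Here, as in~\cite{ahpsv}, we use a result of Huczynska and Vatter~\cite{hv}: if $|\C_k|$ is bounded by a polynomial in $k$, then $\C=\Av(B)$ for a finite set $B$.

\begin{theorem}
If $|\C_k|$ is bounded by a polynomial in $k$, then the number of permutations of length $n$ generated by the $\C$-machine can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
With $B$ finite, membership in $\C$ can be tested in polynomial time. By repeatedly inserting a new maximum and testing, we can list $\C_0,\dots,\C_n$ and construct $U_k$ and $D_k$ for $k<n$.

Start from $G_n\equiv I\pmod x$, and use~\eqref{eq-rec} to compute $G_k$ modulo $x^{n-k+1}$, one coefficient at a time, for $k=n-1,\dots,0$. The matrices have polynomial size. The integers involved count sequences of $O(n)$ operations with $O(n)$ choices for each, so they have $O(n\log n)$ digits.
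\end{proof}

\subsection{Bounded classes}

The proof of algebraicity in~\cite{ahpsv} builds a counter automaton from the structure theorem of Homberger and Vatter~\cite{homv} for polynomial classes. We replace that theorem by the lemma below. Its first step is due to Homberger~\cite{homberger}, and we include the argument. A \emph{monotone interval} is a block of adjacent entries whose values are consecutive and either increasing or decreasing.

\begin{lemma}\label{lem-middle}
Suppose that $|\C_k|\le c$ for all $k$, and let $d=c^2$. If $\sigma\in\C_k$ and $k>2d$, then $\sigma(d+1)\cdots\sigma(k-d)$ is a monotone interval.
\end{lemma}

\begin{proof}
Cut $\sigma$ between every two neighbors whose values differ by more than $1$. The pieces, called \emph{runs}, are its maximal monotone intervals.

Suppose that deleting $\sigma(j)$ and deleting $\sigma(i)$ give the same pattern, where $i<j$. The order isomorphism between the two subsequences sends $\sigma(h)$ to $\sigma(h+1)$ for $i\le h<j$ and fixes the entries outside positions $i,\dots,j$. Hence $\sigma(i),\dots,\sigma(j)$ all compare alike with each outside entry, and their successive pairs are all ascents or all descents. They therefore lie in one run. Since $|\C_{k-1}|\le c$, it follows that $\sigma$ has at most $c$ runs.

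Shortening a run to a length of at least $2$ does not merge or split any runs. If two runs had length at least $c+2$, we could delete $a$ entries from one and $c-a$ from the other, for $a=0,\dots,c$. This would give $c+1$ members of $\C_{k-c}$ with different sequences of run lengths, which is impossible. So at most $(c-1)(c+1)<d$ entries lie outside a longest run.
\end{proof}

\begin{theorem}\label{thm-bounded}
If $|\C_k|$ is bounded, then the class generated by the $\C$-machine has an algebraic generating function.
\end{theorem}

\begin{proof}
We may assume that $\C$ is infinite. Take $d$ from Lemma~\ref{lem-middle}, and call positions $d+1,\dots,k-d$ the \emph{middle} of $\sigma\in\C_k$. For $k\ge2d+3$, let $s(\sigma)$ be the pattern obtained by deleting a middle entry; by the lemma it does not matter which. The middle of $s(\sigma)$ has at least two entries, so it shows its direction, and lengthening it recovers $\sigma$. Thus $s:\C_k\to\C_{k-1}$ is injective. The numbers $|\C_k|$ are therefore eventually nonincreasing, hence eventually constant, and $s$ is a bijection for all large $k$.

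For $k\ge2d+4$, choose an entry of $\sigma$ in position $d+2$ or $d+3$ that is not the maximum. It remains in the middle when the leftmost or the largest entry is deleted. Since the order of two deletions is immaterial, $s$ commutes with $\ell$ and $t$. After identifying the sets $\C_k$ by means of $s$, we thus have $U_k=U$ and $D_k=D$ for all $k$ from some $K$ onwards. The $K$-excursions and $(K+1)$-excursions then correspond, so $G_K=G_{K+1}$, and this matrix $G$ satisfies
\[
G=I+x\bigl(I+U(G-I)D\bigr)G.
\]

A standard argument finishes the proof. The vector $y$ of entries of $G$ satisfies $y=y(0)+xP(y)$ for a polynomial map $P$ with integer coefficients. Any derivation $\partial$ of the field $\Q(x,y)$ that vanishes on $\Q(x)$ satisfies $(I-xP'(y))\,\partial y=0$, where $P'$ is the Jacobian matrix. The determinant of $I-xP'(y)$ has constant term $1$, so $\partial=0$. In characteristic zero, a finitely generated field extension with no nonzero derivation over its base is algebraic~\cite[Chapter VIII, \S5]{lang}. Hence the entries of $G$ are algebraic over $\Q(x)$, and by Proposition~\ref{prop-rec} so is $G_0$.
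\end{proof}

\section{Concluding remarks}

Replacing the bar by $n+1$ in Theorem~\ref{thm-main} gives a bijection between the states reachable after reading $n$ inputs and the permutations of length $n+1$ that the machine generates. The generated class is thus also the state space of the machine.

The hypothesis of Theorem~\ref{thm-bounded} cannot be relaxed to linear growth. The class $\Av(123,231,312)$ has $k$ members of each length $k\ge1$, and its machine generates $\Av(4123,4231,4312)$. In a recent preprint, Zinn-Justin~\cite{zj} shows that the generating function of the latter class is not D-finite, as the authors of~\cite{ahpsv} had predicted.

\end{document}
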